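\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremvar}{Theorem}
\newenvironment{theorem*}[1]
 {\renewcommand{\thetheoremvar}{#1}\theoremvar}{\endtheoremvar}
\newtheorem{corollaryvar}{Corollary}
\newenvironment{corollary*}[1]
 {\renewcommand{\thecorollaryvar}{#1}\corollaryvar}{\endcorollaryvar}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CDD}{\mathcal D}
\newcommand{\CW}{\mathcal W}
\newcommand{\ov}{\overline}
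\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\title{A Hilbert Irreducibility Theorem for automorphisms of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hilbert irreducibility theorem for Zariski-dense orbits of automorphisms of smooth projective varieties over function fields of characteristic $0$. There is no restriction on the dimension or on the dynamical degrees. Under a growth condition on heights, the orbit lifts to a cover branched along a non-periodic divisor only at a set of times of density zero. We also prove an $abc$ inequality along such orbits.

As a consequence, over any field of characteristic $0$, suitable automorphisms propagate the weak Hilbert Property from a subvariety to the ambient variety. We give applications to K3 surfaces, Enriques surfaces and hyperk\"ahler varieties.
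\end{abstract}

\maketitle

\section{The weak Hilbert Property and orbits}

Many varieties owe their rational points to an automorphism of infinite order. This article asks whether the points obtained in this way can all come from a ramified cover. All fields have characteristic $0$, varieties are integral, and a \emph{cover} is a finite surjective morphism from a normal variety.

\begin{definition}[Corvaja--Zannier \cite{CZ17}]
A smooth projective variety $X$ over a field $k_0$ has the \emph{weak Hilbert Property} if $X(k_0)$ remains Zariski-dense after removing the sets $\pi_i(Y_i(k_0))$ for any finitely many ramified covers $\pi_i\colon Y_i\to X$. If $X$ is geometrically simply connected, this is the \emph{Hilbert Property}. The word \emph{potential} allows a finite extension of $k_0$.
\end{definition}

The following is one part of the conjecture in \cite[Conjecture~1.7]{CDJLZ}.

\begin{conjecture}[Campana, Corvaja--Zannier]\label{ccz}
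Over a finitely generated field, potential density of rational points implies the potential weak Hilbert Property.
\end{conjecture}

Two methods account for most known cases. The first uses a group law. Zannier \cite{Zan} proved Hilbert irreducibility for dense cyclic subgroups of tori, and abelian varieties were treated in \cite{CDJLZ}. Geometric counterparts are the toric Bertini theorems \cite{Zan,FMZ} and the work of Xie--Yuan and Gao on covers of abelian varieties \cite{Xie,Gao}. Xu \cite{Xu} has recently deduced the conjecture for generalised Kummer varieties.

The second method uses two elliptic fibrations \cite{CZ17,Dem}. With it, Gvirtz-Chen and Mezzedimi settled the conjecture for Enriques surfaces \cite{GM1} and for doubly elliptic K3 surfaces over number fields \cite{GM2}. They also suggested that no field extension is needed for these classes of surfaces once the rational points are dense. The potential Hilbert Property is further known for K3 surfaces over number fields with an automorphism of positive entropy; see the account in \cite[\S1]{Xu}.

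We use neither a group law nor a fibration. The part played in \cite{GM1} by the curves in the over-exceptional lattice is taken here by the periodic divisors.

\begin{definition}
Let $f$ be an automorphism of a smooth projective variety $X$.
\begin{enumerate}
\item A prime divisor $D$ is \emph{periodic} if $f^m(D)=D$ for some $m\geq1$. A cover of $X$ is \emph{wandering} if its branch divisor has a non-periodic component.
\item $f$ is \emph{strongly primitive} if the following holds over every algebraically closed extension of the ground field. Whenever an iterate of $f$ extends to an automorphism of a finite extension of the function field of $X$, the latter has no invariant subfield of transcendence degree strictly between $0$ and $\dim X$.
\end{enumerate}
\end{definition}

We say that $f$ has \emph{positive entropy} if the spectral radius $\lambda$ of $f^*$ on the geometric N\'eron--Severi group exceeds $1$. There is then a nef real class $\theta\neq0$ with $f^*\theta=\lambda\theta$. On a surface such an $f$ is strongly primitive, since a birational map of dynamical degree $>1$ preserves no fibration \cite{DF}.

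\subsection*{Main results}
From now on $k$ is algebraically closed, $B$ is a smooth projective curve over $k$, and $K=k(B)$. A \emph{system} $(X,f,P)$ consists of a smooth projective $K$-variety of positive dimension, an automorphism, and a point $P\in X(K)$ such that the points $P_n=f^n(P)$, $n\geq 0$, are Zariski-dense. It is \emph{superlinear} if $h(P_n)/n\to\infty$ for an ample height $h$. A \emph{factor} of a system is a system obtained from it by finitely many of the following steps:
\begin{enumerate}
\item[(a)] passing to $(X,f^m,P_a)$, where $m\geq1$ and $a\geq 0$;
\item[(b)] lifting $f$ and $P$ along a generically finite surjective morphism $X'\to X$;
\item[(c)] descending $f$ and $P$ along a surjective morphism $X\to X'$.
\end{enumerate}
Steps which preserve the dimension preserve superlinearity. Hence if $f$ is strongly primitive, all factors of a superlinear system are superlinear.

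\begin{theorem*}{A}
Let $(X,f,P)$ be a system all of whose factors are superlinear. For every wandering cover $\pi\colon Y\to X$, the set of $n$ with $P_n\in\pi(Y(K))$ has Banach density zero.

More precisely, let $Y\to X$ be a Galois cover. For $n$ outside a set of Banach density zero, the decomposition groups over $P_n$ contain all inertia groups over non-periodic divisors.
\end{theorem*}

Some condition on the factors is needed. If a factor is defined over $k$, together with its point, then its orbit lifts to every cover defined over $k$. Lifting orbits to covers was studied in dimension one by Cahn, Jones and Spear \cite{CJS}.

Applied to the generic point of a curve, Theorem~A becomes a Bertini theorem for the iterates of that curve. This gives a result over arbitrary fields, in particular over number fields.

\begin{theorem*}{B}
Let $X$ be a smooth, projective, geometrically integral variety over a field $k_0$, with a strongly primitive automorphism $f$ of positive entropy. Let $\varphi\colon V\to X$ be a non-constant morphism from a variety with the weak Hilbert Property, such that $\bigcup_{n\geq0} f^n(\varphi(V))$ is Zariski-dense.

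Then $X(k_0)\setminus\bigcup_i\pi_i(Y_i(k_0))$ is Zariski-dense for any finitely many wandering covers $\pi_i\colon Y_i\to X$. In particular, if $f$ has no periodic divisor, then $X$ has the weak Hilbert Property.
\end{theorem*}

Over a number field, $V$ can be $\BP^1$ or an elliptic curve of positive rank. We give two applications. The first confirms the suggestion of \cite{GM1} in a setting where no elliptic fibration need exist. It makes no assumption on the Galois action on the Picard group.

\begin{corollary*}{A}
Let $X$ be a K3 or Enriques surface over a finitely generated field $k_0$, such that $X_{\ov k_0}$ is not defined over $\ov\BQ$. Let $f$ be an automorphism of $X$ of positive entropy, and $Z$ the union of its periodic curves. Assume that $X\setminus Z$ and $X$ have isomorphic geometric \'etale fundamental groups. If $X(k_0)$ is Zariski-dense, then $X$ has the weak Hilbert Property over $k_0$.
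\end{corollary*}

\begin{corollary*}{B}
Let $X$ be a projective hyperk\"ahler variety of dimension $2m$ over a finitely generated field. Let $f$ be an automorphism of positive entropy without periodic divisors. Then $X$ has the potential Hilbert Property in each of the following cases:
\begin{enumerate}
\item $X$ geometrically contains a rational $m$-fold $L$ with $\theta^m\cdot L>0$;
\item $X$ is geometrically the Hilbert scheme of $m\geq2$ points on a K3 surface.
\end{enumerate}
\end{corollary*}

The main ingredient of Theorem~A is an $abc$ inequality. Write $N_D(P)$ for the number of points of $B$ at which $P$ meets a divisor $D$, counted without multiplicity.

\begin{theorem*}{C}
Let $(X,f,P)$ be a superlinear system, $D$ a reduced effective divisor on $X$, and $\varepsilon>0$. For $n$ outside a set of Banach density zero,
\[N_D(P_n)\geq h_D(P_n)-\varepsilon h(P_n).\]
\end{theorem*}

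When $K_X$ is torsion, this is the inequality predicted by Vojta's conjecture with truncated counting function. A proof of Vojta's conjecture and the Bombieri--Lang conjecture was announced in December 2026 by Alp\"oge and a collaborator, as reported in \cite{Ann}. Nothing below depends on it. Note also that a wandering cover need not be of general type. Fibrewise multiplication on an elliptic K3 surface of positive entropy can give one of Kodaira dimension $0$.

These results fall short of Conjecture~\ref{ccz} for K3 surfaces. They say nothing in the absence of automorphisms, and they do not treat a single orbit over a number field.

\subsection*{Strategy and outline}
An event which occurs at a set of times of positive density occurs infinitely often at all of the times $n+j_1,\dots,n+j_r$, where $r$ is arbitrary and the $j_i$ are far apart. We average over these $r$ translates, with weights that give each the same share of a volume. The error terms then vanish as $r\to\infty$, as in the law of large numbers. For this reason no inequality between dynamical degrees is required.

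Section~\ref{sec:gen} collects preliminaries. In Section~\ref{sec:gcd} we show that heights relative to subvarieties of codimension two are small along the orbit. Matsuzawa \cite{Mat2} proved a pointwise estimate of this kind under an inequality between dynamical and arithmetic degrees, and used Banach density for a related problem in \cite{Mat1}. In Section~\ref{sec:covers} we show, using the Diskant inequality, that lifts of the orbit cannot favour the unramified sheets of a cover. Section~\ref{sec:tangent} proves Theorem~C. The passage from greatest common divisors to $abc$ by differentiation is an idea of Corvaja and Zannier \cite{CZ08}, and a degenerate case is handled by an argument of Jouanolou \cite{Jou}. The remaining results are deduced in Section~\ref{sec:hilbert}.

\section{Generalities about orbits and heights}\label{sec:gen}

Let $(X,f,P)$ be a system. A subset $T$ is \emph{invariant} if $f(T)=T$. No $P_n$ lies in a proper invariant closed subset. We always resolve singularities functorially \cite[Theorem~3.36]{Kol}, so that automorphisms lift. An equivariant generically finite morphism is finite \'etale over an invariant dense open set.

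\begin{lemma}\label{lem:dml}
Let $Z\subsetneq X$ be closed and $C\subset X$ irreducible. If $f^j(C)\subset Z$ for infinitely many $j\geq0$, then $C$ lies in a proper invariant closed subset. In particular, $Z$ contains $P_n$ for only finitely many $n$.
\end{lemma}
\begin{proof}
For an \'etale endomorphism in characteristic $0$, the times at which an orbit meets a closed set form a finite union of arithmetic progressions and a finite set \cite[Theorem~1.3]{BGT}. Apply this to a geometric generic point of $C$. We find $a$ and $m\geq 1$ such that the closure $T$ of $\bigcup_{l\geq0}f^{a+ml}(C)$ lies in $Z$. Since $f^m(T)\subset T$, noetherianity gives $f^m(T)=T$. The union of the translates of $T$ is the required subset.
\end{proof}

Call $\Sigma\subset\BN$ \emph{large} if it has positive upper Banach density. For a finite set $I\subset\BN$, put
\[\Sigma_I=\{n\in\Sigma: n+j\in\Sigma\text{ for all }j\in I\}.\]

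\begin{lemma}\label{lem:rec}
If $\Sigma$ is large, there is an infinite set $J\subset\BN$ such that $\Sigma_I$ is large for every finite $I\subset J$.
\end{lemma}
\begin{proof}
Let $t\geq1$ and let $r$ exceed the inverse of the density of $\Sigma$. The sets $\Sigma-lt$, $0\leq l\leq r$, cannot have pairwise intersections of density zero. So $\Sigma_{\{j\}}$ is large for some $j\geq t$. Repeat with $\Sigma_{\{j\}}$ in place of $\Sigma$ and a larger $t$.
\end{proof}

For a proper closed subscheme $Z\subset X$, extend $Z$ to a projective model over $B$. For $Q\in X(K)\setminus Z$, let $\lambda_{Z,b}(Q)$ be the length at $b\in B$ of the preimage of this extension under the section $Q$. Put
\[h_Z(Q)=\sum_b\lambda_{Z,b}(Q),\qquad N_Z(Q)=\#\{b:\lambda_{Z,b}(Q)>0\}.\]
We use the standard properties from \cite{Sil}. They hold up to bounded errors which vanish for almost all $b$. The functions $\lambda_{Z,b}$ are functorial, monotone in $Z$ and additive for products of ideals. One has $\lambda_{Z\cap Z',b}=\min(\lambda_{Z,b},\lambda_{Z',b})$. If $Z\subset Z'\cup Z''$ as sets, then $\lambda_{Z,b}\leq c(\lambda_{Z',b}+\lambda_{Z'',b})$ for a constant $c$.

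Fix an ample height $h\geq1$. For fixed $j$ we have $h(P_{n+j})\asymp h(P_n)$. If $L$ is a big real divisor, then $h_L(P_n)\geq c\,h(P_n)-O(1)$ for some $c>0$, by Lemma~\ref{lem:dml}. If $T$ is a reduced proper invariant closed subset, then $h_T\circ f=h_T+O(1)$, and so
\begin{equation}\label{eq:inv}
h_T(P_n)=O(n).
\end{equation}

\begin{definition}
A sequence $(a_n)_{n\in\Sigma}$ is \emph{negligible on $\Sigma$} if, for every $\varepsilon>0$, the set $\{n\in\Sigma:|a_n|>\varepsilon h(P_n)\}$ has Banach density zero. We omit $\Sigma$ when $\Sigma=\BN$.
\end{definition}

For a superlinear system, \eqref{eq:inv} is negligible. The weights for our averages come from the next lemma, which is essentially the equidegree lemma of Levin \cite{Lev}.

\begin{lemma}\label{lem:weights}
Let $A_1,\dots,A_r$ be nef and big divisors on a projective variety of dimension $d\geq2$. There are real numbers $w_i>0$ such that $A=\sum w_iA_i$ satisfies
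\[\sum_i w_i^2\,A_i^2\cdot A^{d-2}\leq A^d/r.\]
\end{lemma}
\begin{proof}
Maximise $\prod w_i$ on the compact set defined by $w_i\geq0$ and $A^d=1$. By Lagrange multipliers, $w_iA_i\cdot A^{d-1}=1/r$ for every $i$. The Hodge index inequality gives $w_i^2A_i^2\cdot A^{d-2}\leq1/r^2$.
\end{proof}

\section{Subvarieties of codimension two}\label{sec:gcd}

\begin{theorem}\label{thm:gcd}
Let $(X,f,P)$ be a superlinear system and $Z\subset X$ a closed subscheme of codimension at least $2$. Then $h_Z(P_n)$ is negligible.
\end{theorem}
\begin{proof}
Let $d=\dim X\geq2$. Enlarging $Z$, we may assume that it is a complete intersection of two members of a very ample system $|H|$, and that $h=h_H$. Suppose that $\Sigma=\{n:h_Z(P_n)>\varepsilon h(P_n)\}$ is large, and let $J$ be as in Lemma~\ref{lem:rec}. Fix integers $\tau>d/\varepsilon$ and $r>d(d-1)\tau^2$.

Choose $j_1<\dots<j_r$ in $J$ successively, and put $Z_i=f^{-j_i}(Z)$. By Lemma~\ref{lem:dml}, we can arrange that $Z_i$ contains a component of an intersection of earlier $Z_l$ only if that component lies in a proper invariant closed subset. By induction, each component of an intersection of $s$ of the $Z_i$ either has codimension at least $s$ or lies in such a subset. Hence there is a proper invariant closed set $T$ containing the intersection of any $d+1$ of the $Z_i$.

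Put $A_i=f^{j_i*}H$. Approximating and rescaling the weights of Lemma~\ref{lem:weights}, we find positive integers $w_i$ such that $A=\sum w_iA_i$ satisfies $\sum w_i^2A_i^2\cdot A^{d-2}\leq2A^d/r$.

The ideal $\mathcal I_i$ of $Z_i$ satisfies $\mathcal I_i^l/\mathcal I_i^{l+1}\cong\CO_{Z_i}(-lA_i)^{\oplus(l+1)}$. Since $A_i$ is globally generated, $h^0(Z_i,qA-lA_i)\leq h^0(Z_i,qA)$. The number of conditions for a section of $qA$ to lie in $\mathcal I_i^{q\tau w_i}$ for every $i$ is therefore at most
\[\sum_i\binom{q\tau w_i+1}{2}h^0(Z_i,qA)\leq\frac{\tau^2A^d}{r\,(d-2)!}\,q^d+O(q^{d-1}).\]
By the choice of $r$, this is less than $h^0(X,qA)$ for large $q$. So there is a divisor $\Delta\in|qA|$ with $q\tau w_i\lambda_{Z_i,b}\leq\lambda_{\Delta,b}$ for all $i$, up to the usual errors.

At each $b$, all but $d$ of the numbers $\lambda_{Z_i,b}(P_n)$ are bounded by a constant multiple of $\lambda_{T,b}(P_n)$. Sum over $i$ and $b$ and use \eqref{eq:inv}. For $P_n\notin\Delta$ we obtain
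\[\tau\sum_iw_ih_{Z_i}(P_n)\leq d\,h_A(P_n)+O(n).\]
If $n\in\Sigma_{\{j_1,\dots,j_r\}}$, then
\[h_{Z_i}(P_n)=h_Z(P_{n+j_i})+O(1)\geq\varepsilon h_{A_i}(P_n)-O(1).\]
Thus $(\tau\varepsilon-d)h_A(P_n)=O(n)$ for infinitely many $n$. This contradicts superlinearity.
\end{proof}

\section{Heights on wandering covers}\label{sec:covers}

A cover is \emph{totally wandering} if every intermediate cover of degree $>1$ over $X$ is wandering. This depends only on function fields, so we also use the term for generically finite morphisms.

\begin{theorem}\label{thm:covers}
Let $(X,f,P)$ be a superlinear system. Let $\pi\colon Y\to X$ be a totally wandering, generically finite morphism of degree $e$ from a smooth projective variety. Suppose that $y_n\in Y(K)$ lies over $P_n$ for $n\in\Sigma$. Then, for every divisor $R$ on $Y$, the sequence
\[h_R(y_n)-\tfrac1e\,h_{\pi_*R}(P_n)\]
is negligible on $\Sigma$.
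\end{theorem}
\begin{proof}
\emph{Step 1: reduction to an ample divisor.}
Replacing $R$ by $-R$ shows that a lower bound suffices. By flattening, there is a birational morphism $\mu\colon X_1\to X$, with $X_1$ smooth and projective, such that the normalisation $\pi_1\colon Y_1\to X_1$ in $K(Y)$ maps to $Y$. For large $n$ we regard $P_n$ and $y_n$ as points of $X_1$ and $Y_1$.

Let $R_1$ be the pullback of $R$ to $Y_1$. The divisor $\pi_{1*}R_1-\mu^*\pi_*R$ is $\mu$-exceptional, so its height at $P_n$ is negligible by Theorem~\ref{thm:gcd}. Add to $R_1$ the pullback of a sufficiently ample divisor on $X_1$. We obtain an ample Cartier divisor $M_0$ for which $A_0=\frac1e\pi_{1*}M_0$ is ample. It now suffices to derive a contradiction from the assumption that $\Sigma$ is large and that, for some $\varepsilon\in(0,\frac12)$,
\begin{equation}\label{eq:bias}
h_{M_0}(y_n)\leq(1-2\varepsilon)h_{A_0}(P_n)\qquad(n\in\Sigma).
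\end{equation}

\emph{Step 2: independent translates.}
Let $J$ be as in Lemma~\ref{lem:rec}, and let $r$ be large. We can choose $j_1<\dots<j_r$ in $J$ such that the pullbacks $F_i$ of the extension $K(Y)/K(X)$ along $f^{j_i}$ are linearly disjoint. Indeed, let $F$ be a Galois closure of the compositum of those already chosen. If the pullback along $f^j$ is not linearly disjoint from $F$, the two share a non-trivial subextension. Then $f^j$ maps a branch component of $F$ onto a non-periodic branch component of $K(Y)$. This happens for only finitely many $j$.

Let $X_2$ be a smooth projective model over $X$ on which all the maps $\mu^{-1}f^{j_i}$ are morphisms. Let $V$ be its normalisation in $F_1\otimes\dots\otimes F_r$. There are $r$ natural morphisms $V\to Y_1$. Denote by $M_i$ and $A_i$ the corresponding pullbacks of $M_0$ and $A_0$. They are nef and big.

For large $n\in\Sigma_{\{j_1,\dots,j_r\}}$, the points $y_{n+j_i}$ define a point $v_n\in V(K)$ over $P_n$. These points eventually leave every proper closed subset. In particular $V$ is geometrically integral.

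Let $V_i$ be defined like $V$, but omitting $F_i$. The morphism $V\to V_i$ is finite of degree $e$. Push-forward of a Cartier divisor is given by the norm, and norms commute with linearly disjoint base change. Hence $M_i$ and $A_i$ have the same push-forward to $V_i$. The projection formula gives the following rule:
\begin{quote}
in a top intersection product of the divisors $M_l$ and $A_l$, a factor $M_i$ which occurs exactly once may be replaced by $A_i$.
\end{quote}

\emph{Step 3: averaging.}
Let $d=\dim X$. We claim that there are weights $w_i>0$ such that $M-(1-\varepsilon)A$ is big, where $M=\sum w_iM_i$ and $A=\sum w_iA_i$. For $d=1$ this holds because $\deg M=\deg A$.

For $d\geq2$, take the weights of Lemma~\ref{lem:weights}, scaled so that $A^d=1$. Put $s_l=M^l\cdot A^{d-l}$ and $\delta=\binom d2/r$. The rule gives $s_1=s_0=1$. In the expansion of $M^d$, discard the terms with a repeated index, which are non-negative, and apply the rule to the others. This gives
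\[s_d\geq A^d-\binom d2\sum_iw_i^2A_i^2\cdot A^{d-2}\geq1-\delta.\]
The sequence $s_l$ is log-concave by the Khovanskii--Teissier inequalities, so $1-\delta\leq s_d\leq s_{d-1}\leq1$.

Let $t$ be maximal with $M-tA$ pseudo-effective. For nef and big classes with $A^d=1$, the Diskant inequality \cite[Theorem~F]{BFJ} states that
\[\bigl(s_{d-1}^{1/(d-1)}-t\bigr)^d\leq s_{d-1}^{d/(d-1)}-s_d.\]
The right side is at most $\delta$, so $t\geq1-\delta-\delta^{1/d}$. This exceeds $1-\varepsilon$ for large $r$, proving the claim.

Consequently $h_M(v_n)\geq(1-\varepsilon)h_A(v_n)-O(1)$. On the other hand, \eqref{eq:bias} at the times $n+j_i$ gives $h_M(v_n)\leq(1-2\varepsilon)h_A(v_n)+O(1)$. This is impossible, as $h_A(v_n)\to\infty$.
\end{proof}

\section{Tangencies along an orbit}\label{sec:tangent}

Let $\CX\to B$ be a model of $X$ which is smooth and projective over $k$. A point $Q\in X(K)$ defines a section $\sigma\colon B\to\CX$. The surjection $\sigma^*\Omega_{\CX/k}\to\Omega_{B/k}$ lifts $\sigma$ to the bundle $\BP(\Omega_{\CX/k})$ of rank one quotients. Let $\dot Q$ be the resulting $K$-point of the generic fibre $\BP(\Omega_{X/k})$.

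The pullback of $\CO(1)$ to $B$ is $\Omega_{B/k}$, whose degree does not depend on $Q$. Hence an ample height of $\dot Q$ is comparable to $h(Q)$. The automorphism $f$ acts on $\BP(\Omega_{X/k})$ and sends $\dot P_n$ to $\dot P_{n+1}$.

For a reduced divisor $D$, put $Z_D=\BP(\Omega_{D/k})\subset\BP(\Omega_{X/k})$. If $G$ is a local equation of the closure $\CDD\subset\CX$, then a model of $Z_D$ is cut out by $G$ and $dG$. If $G\circ\sigma$ vanishes to order $m\geq1$, its differential vanishes to order $m-1$. Therefore
\begin{equation}\label{eq:tangent}
h_{Z_D}(\dot Q)=h_D(Q)-N_D(Q)+O(1).
\end{equation}
The subscheme $Z_D$ has codimension two. However, the points $\dot P_n$ need not be dense in $\BP(\Omega_{X/k})$, so Theorem~\ref{thm:gcd} does not apply directly.

\begin{proof}[Proof of Theorem C]
We must show that $h_D(P_n)-N_D(P_n)$ is negligible. This can be checked on residue classes of $n$. By \eqref{eq:inv}, it can also be checked after a step of type (b), with $D$ replaced by its reduced preimage.

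Let $W$ be the closure of the points $\dot P_n$, with projection $p\colon W\to X$. It is invariant. Passing to residue classes, we may assume that it is irreducible.

We may also assume that $K(X)$ is algebraically closed in $K(W)$. To see this, let $X'$ be a resolution of the normalisation of $X$ in that algebraic closure. The rational map $\psi\colon W\dashrightarrow X'$ is equivariant. Its domain is invariant, so it contains $\dot P$, and $\psi(\dot P)$ lifts $P$. Where $X'\to X$ is \'etale, we have $\BP(\Omega_{X'/k})=\BP(\Omega_{X/k})\times_XX'$. Under this identification, the variety $W$ of the lifted system is the graph of $\psi$, as required.

There is now an invariant dense open set $U\subset X$ over which $p$ is flat with geometrically integral fibres. Applying Theorem~\ref{thm:gcd} to the pairwise intersections of the components of $D$, we reduce to the case that $D$ is prime. By \eqref{eq:inv} we may assume that $D$ is not periodic. Then $D$ meets $U$, and $p^{-1}(D\cap U)$ is integral.

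\emph{Case 1: $Z_D$ does not contain $p^{-1}(D\cap U)$.}
Then $Z_D\cap W$ is contained in the union of a subset of codimension two and a proper invariant closed subset. The same holds for its preimage on a resolution of $W$. Together with $\dot P$, this resolution is a superlinear system. We conclude by Theorem~\ref{thm:gcd}, \eqref{eq:inv} and \eqref{eq:tangent}.

\emph{Case 2: $Z_D$ contains $p^{-1}(D\cap U)$.}
We show that $h_D(P_n)$ itself is negligible. The same inclusion holds for the pairwise distinct divisors $D_j=f^{-j}(D)$, $j\geq0$. Let $\CDD_j$ be their closures in $\CX$, and let $\CW$ be the closure of $W$ in $\BP(\Omega_{\CX/k})$. Put $\mathcal G=(p_*\CO_{\CW}(1))^{\vee\vee}$. A rational $1$-form on $\CX$ defines a rational section of $\CO_{\CW}(1)$, and hence of $\mathcal G$.

Let $G$ be an equation of $\CDD_j$ at its generic point. The fibre of $\CW$ over this point is reduced and cut out by $G$, and $dG$ vanishes on it. So $dG/G$ is regular there as a section of $\mathcal G$. Thus, if a rational function $u$ on $\CX$ has divisor supported on the $\CDD_j$, then $du/u$ is regular in codimension one. It therefore lies in the finite-dimensional $k$-vector space $H^0(\CX,\mathcal G)$.

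The variety $\CX$ and all the $\CDD_j$ are defined over one finitely generated field. By the theorems of Mordell--Weil--N\'eron and N\'eron--Severi, the classes of the $\CDD_j$ generate a finitely generated subgroup of $\Pic(\CX)$. Hence there are infinitely many functions $u_l$ as above with linearly independent divisors. Some non-trivial finite combination $\omega=\sum c_l\,du_l/u_l$, with $c_l\in k$, then vanishes on $\CW$. Its residue divisor $\sum c_l\dv(u_l)=\sum a_j\CDD_j$ is not zero.

For large $n$, the pullback of $\omega$ along the section $P_n$ is defined and equal to zero. Taking residues gives
\[\sum_ja_j\lambda_{D_j,b}(P_n)=0\quad\text{in }k,\qquad\text{for every }b\in B.\]
Choose $i$ with $a_i\neq0$, and apply a $\BQ$-linear form on $k$ which sends $a_i$ to $1$. We find that $\lambda_{D_i,b}(P_n)$ is at most a constant times the sum of the finitely many other $\lambda_{D_j,b}(P_n)$ which occur. It follows that
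\[h_{D_i}(P_n)\leq c\sum_{j\neq i,\ a_j\neq 0}h_{D_i\cap D_j}(P_n)+O(1).\]
The right side is negligible by Theorem~\ref{thm:gcd}. The left side is $h_D(P_{n+i})+O(1)$.
\end{proof}

\section{Hilbert Property and automorphisms}\label{sec:hilbert}

The last two sections will show that a branch divisor has negligible height at the times when the orbit lifts. The following lemma supplies the contradiction.

\begin{lemma}\label{lem:positive}
Let $(X,f,P)$ be a superlinear system and $E$ an effective divisor. Assume that, for every $m\geq1$, some big divisor is supported on the divisors $f^{ml}(E)$, $l\in\BZ$, and on periodic divisors. Then $h_E(P_n)$ is not negligible on any large set.
\end{lemma}
\begin{proof}
Suppose it is negligible on a large set $\Sigma$, and let $J$ be as in Lemma~\ref{lem:rec}. The numerical classes of the $f^{j*}E$, $j\in J$, span a rational vector space. It is already spanned by those with $j$ in a finite set $I\subset J$. By the Skolem--Mahler--Lech theorem, this space contains the class of $f^{j*}E$ for all $j$ in an infinite arithmetic progression.

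The hypothesis therefore gives a big divisor $L=\sum_{j\in I}c_jf^{j*}E+T$, where $c_j\in\BQ$ and $T$ has periodic components. Then $h_L(P_n)$ is negligible on the large set $\Sigma_I$. This contradicts the bigness of $L$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove the first assertion by induction on $(\dim X,\deg\pi)$, ordered lexicographically. Suppose that $P_n$ lifts to $y_n\in Y(K)$ for all $n$ in a large set $\Sigma$. We are free to pass to an iterate and a suitable residue class. We may also replace $X$ by an equivariant birational model, and $Y$ by the corresponding normalisation.

\emph{Step 1: we may assume that $\pi$ is totally wandering.}
Let $X_0\to X$ be an intermediate cover of degree $>1$ which is not wandering. By purity it is \'etale over an invariant dense open set $U$. It is geometrically integral, being normal with a $K$-point.

For $n\in\Sigma$, the pullback of $X_0$ along $f^n$ is an \'etale cover of $U$ with a $K$-point over $P$. Over $\ov K$ there are only finitely many pointed connected \'etale covers of $U$ of given degree. Isomorphisms between them are unique, and hence descend to $K$. So some iterate $f^m$ lifts to an automorphism $g$ of $X_0$.

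Every $K$-point of $X_0$ over the orbit of $P$ lies in the $g$-orbit of one of the finitely many $K$-points over $P_0,\dots,P_{m-1}$. One of these orbits therefore lifts to $Y$ at a large set of times. On a resolution of $X_0$ it defines a factor. The field $K(Y)$ defines a wandering cover of this factor of smaller degree, which contradicts the induction hypothesis.

\emph{Step 2: the factor defined by the branch divisor.}
Let $D\neq0$ be the sum of the non-periodic branch components. For $m\geq1$, consider the functions whose divisors are supported on the $f^{ml}(D)$, $l\in\BZ$. Let $F_m$ be the algebraic closure in $K(X)$ of the field they generate. Choose $m$ minimising the transcendence degree of $F_m$, and replace $f$ by $f^m$. Then all the $F_m$ equal one invariant field $F$.

The translates of a component of $D$ generate a finitely generated subgroup of $\Pic(X)$, so they satisfy a relation. Hence some element of $F$ has a zero or pole along that component. Thus $F\neq K$, and $D$ is vertical for the rational fibration defined by $F$.

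The closures of the general fibres are parametrised birationally by a closed subvariety of the Hilbert scheme of $X$, and $f$ acts regularly on this subvariety. Resolve it, and then resolve the graph of the fibration. We may thus assume that $F$ is defined by a morphism $q\colon X\to X'$ to a factor $(X',f',Q)$. If $F=K(X)$, we take $q$ to be the identity.

Over an invariant dense open set $U'\subset X'$, the morphism $q$ is smooth with geometrically connected fibres. There $D=q^*E$, where $E$ is a reduced divisor on $X'$ with non-periodic components. For each $m$, the functions defining $F_m$ give a generically finite rational map on $X'$. Their poles lie on the divisors $(f')^{ml}(E)$ and on periodic divisors. Lemma~\ref{lem:positive} therefore shows that
\begin{equation}\label{eq:notneg}
h_E(Q_n)\text{ is not negligible on }\Sigma\text{ for the system }(X',f',Q).
\end{equation}

\emph{Step 3: the case $X'=X$.}
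Replace $Y$ by a resolution. For a component $D_0$ of $D$, there is a prime divisor $R$ on $Y$ which dominates $D_0$ and satisfies $\pi^*D_0\geq2R$. On suitable models, $\lambda_{D_0,b}(P_n)\geq2\lambda_{R,b}(y_n)$ for all $b$. Hence
\[0\leq h_R(y_n)\leq h_{D_0}(P_n)-N_{D_0}(P_n).\]
By Theorem~C, $h_R(y_n)$ is negligible on $\Sigma$. As $\pi_*R$ is a positive multiple of $D_0$, Theorem~\ref{thm:covers} shows that $h_{D_0}(P_n)$ is negligible on $\Sigma$. Summing over the components contradicts \eqref{eq:notneg}.

\emph{Step 4: the case $\dim X'<\dim X$.}
Let $Y'\to X'$ be the finite part of the Stein factorisation of $q\pi$. If it has degree $>1$, then its pullback to $X$ gives an intermediate cover of $\pi$ of the same degree. That cover is wandering, so $Y'\to X'$ is wandering too. Since $Q_n$ lifts to $Y'$ for $n\in\Sigma$, this contradicts the induction hypothesis. Hence the general fibres of $q\pi$ are geometrically irreducible.

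We claim that \emph{every} prime divisor of $Y$ over $D$ is ramified. This may be checked over $\BC$. Let $T$ be the union of the orbits of the periodic branch components. By \cite[Corollaire~5.1]{Ver}, the map $X\setminus T\to X'$ is a topological fibre bundle over a dense Zariski-open set. Taking the union of its translates, we may assume that this set is invariant. It then meets every component of $E$.

Over a small polydisc $\Delta$ about a general point of a component of $E$, write the bundle as $\Phi\times\Delta$. The cover $Y$ is unramified over $\Phi\times(\Delta\setminus E)$, and $\pi_1(\Phi)$ acts transitively on its sheets. The loop around $E$ is a meridian of $D$, so it acts non-trivially. It commutes with the transitive action of $\pi_1(\Phi)$, so it fixes no sheet. This proves the claim.

Outside $T\cup q^{-1}(\Sing E\cup(X'\setminus U'))$ the branch divisor is smooth. Over this open set $Y$ is smooth and $\pi^*D\geq2(\pi^*D)_{\mathrm{red}}$. These facts extend to models over a dense open subset of $B$. So, for $n\in\Sigma$ and $b$ outside a fixed finite set, the equality $\lambda_{E,b}(Q_n)=1$ forces $P_n$ to meet the excluded locus at $b$. With \eqref{eq:inv} we obtain
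\[N_E(Q_n)\leq\tfrac12h_E(Q_n)+h_{\Sing E}(Q_n)+O(n)\qquad(n\in\Sigma).\]
Theorems~C and~\ref{thm:gcd}, applied to $(X',f',Q)$, show that $h_E(Q_n)$ is negligible on $\Sigma$. This contradicts \eqref{eq:notneg} and proves the first assertion.

For the second assertion, let $H$ be a subgroup of the Galois group which fails to contain some inertia group over a non-periodic divisor. Then $Y/H\to X$ is wandering. If $H$ is a decomposition group over $P_n$, then $P_n$ lifts to $Y/H$. Apply the first assertion to the finitely many such $H$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Covers which are not geometrically integral have no rational points, so we discard them. Let $e$ bound the degrees of the $\pi_i$. Let $V'$ be a connected \'etale cover of $V_{\ov k_0}$ which dominates all connected \'etale covers of degree at most $e$.

Choose a transcendence basis $t_1,\dots,t_s$ of $\ov k_0(V')$, with $t_1$ a function on $\varphi(V)$. Let $k$ be the algebraic closure of $\ov k_0(t_2,\dots,t_s)$, and write $K=k\cdot\ov k_0(V')=k(B)$. The generic point of $V'$ gives a point $P\in X(K)$. It corresponds to a non-constant morphism $B\to X_k$, with image a curve $C$.

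The orbit of $P$ is dense in $X_K$. Otherwise, spreading out its closure gives a family of proper invariant closed subsets $X_v\ni\varphi(v)$, for $v$ in a dense open subset of $V$. By hypothesis their union contains a dense open subset of $X$. Over an uncountable algebraically closed field, a general point thus has non-dense orbit. By \cite[Th\'eor\`eme~4.1]{AC}, an iterate of $f$ then preserves a non-constant rational function. As $\dim X\geq 2$, this contradicts strong primitivity.

Next we show that the degrees of the curves $f^n(C)$, and hence the heights $h(P_n)$, grow superlinearly. Consider the Jordan form of $f_*$ on the lattice of curve classes. If the growth is not superlinear, Kronecker's theorem gives $m\geq 1$ and a class $\gamma$ with $f^{mn}_*[C]=[C]+n\gamma$ for all $n\in\BZ$. These classes are effective, so $\gamma=0$ and $\theta\cdot C=0$. The curves $f^n(C)$ then have bounded degree and dense union. So $X_k$ is covered by curves of $\theta$-degree zero.

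Recall that the nef reduction of $\theta$ is a rational fibration, unique up to birational equivalence, with two properties. The class $\theta$ is numerically trivial on its general fibres, and it contracts the curves of $\theta$-degree zero through a very general point (\cite[Theorem~2.1]{Bauer}; see \cite{Leh} for real classes). By uniqueness it is $f$-equivariant. Its fibres have positive dimension by the above, and its base has positive dimension because $\theta\neq0$. This again contradicts strong primitivity.

By Theorem~A, there are infinitely many $n$ such that $P_n$ lies on no branch divisor and lifts to no $Y_i(K)$. Fix such an $n$. Pull back the $Y_i$ along $f^n\varphi$, and normalise the components which dominate $V$. If one of the resulting covers of $V$ were \'etale, then $V'$ would map to it and $P_n$ would lift. So all of them are ramified.

The weak Hilbert Property of $V$ now gives a dense set of $k_0$-points of $f^n(\varphi(V))$ outside $\bigcup_i\pi_i(Y_i(k_0))$. By Lemma~\ref{lem:dml}, any infinitely many of the subvarieties $f^n(\varphi(V))$ have dense union.
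\end{proof}

\begin{proof}[Proof of Corollary A]
Fix a polarisation of $X$. The corresponding point of the coarse moduli space is not defined over $\ov\BQ$. So we can choose an algebraically closed subfield $k\subset\ov k_0$ over which this point is not defined, and over which $\ov k_0$ has transcendence degree $1$. Write $K=k\cdot k_0=k(B)$. Then $X_K$ is not isotrivial.

The points of $X(K)$ of bounded height are not dense. Otherwise the space of sections of bounded degree gives a smooth projective $k$-variety $T$ and a dominant rational map $T_K\dashrightarrow X_K$. Embed $k$ in $\BC$. For general $b\in B(\BC)$, the rational transcendental Hodge structure of the fibre $X_b$, or of its K3 cover, then embeds in $H^2(T',\BQ)$. Here $T'$ is one of the finitely many \'etale covers of $T$ of degree at most $2$. By the Torelli theorem only countably many surfaces $X_b$ occur. So $X_K$ is isotrivial, a contradiction.

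The automorphism $f$ has finitely many periodic curves. There are nef classes $\theta_\pm$ with $(f^{\pm1})^*\theta_\pm=\lambda\theta_\pm$ and $\theta_++\theta_-$ big \cite{Can}. Hence there is $P\in X(k_0)\setminus Z$ for which one of $h_{\theta_\pm}(P)$ is as large as we wish. Replacing $f$ by $f^{-1}$ if necessary, we assume that it is $h_{\theta_+}(P)$.

Since $h_{\theta_+}\circ f=\lambda h_{\theta_+}+O(1)$, the heights $h(P_n)$ grow exponentially. The orbit is infinite and avoids $Z$, so it is dense. By the assumption on fundamental groups, every geometrically integral ramified cover of $X$ is wandering. Theorem~A and Lemma~\ref{lem:dml} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary B]
We argue over an algebraic closure and descend to a finite extension at the end. Suppose that an iterate of $f$ extends to a finite extension of the function field. Then the branch divisor of this extension is periodic, hence empty. As $X$ is simply connected, the extension is trivial. By Lo Bianco \cite{LB}, an automorphism of positive entropy of a hyperk\"ahler variety preserves no non-trivial rational fibration. So $f$ is strongly primitive.

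(1) By Theorem~B, applied to a resolution of $L$, it suffices to show that the orbit of $L$ is dense. Let $W\supset L$ be a component of its closure, of dimension $w$. After iterating, $f(W)=W$. Let $H$ be ample. The variety $L$ is a component of a proper intersection of $W$ with $w-m$ hypersurfaces, and $\theta$ is nef. Hence $\theta^m\cdot H^{w-m}\cdot W>0$.

Now $f^*$ is a hyperbolic isometry for the Beauville--Bogomolov form, so the class $(f^{-j})^*H$ has norm $O(\lambda^j)$. Therefore
\[\theta^m\cdot H^{w-m}\cdot W=\lambda^{-mj}\,\theta^m\cdot\bigl((f^{-j})^*H\bigr)^{w-m}\cdot W=O\bigl(\lambda^{(w-2m)j}\bigr).\]
Letting $j\to\infty$ gives $w=2m$.

(2) Let $X=S^{[m]}$. Write $\theta=a-t\delta$, where $a$ is a real class on $S$ and $2\delta$ is the class of the exceptional divisor. Nefness gives $t\geq0$.

Suppose that $t=0$. Then the orbit of $\delta$ spans a rational subspace orthogonal to the irrational isotropic ray through $\theta$. This subspace is negative definite, so the orbit is finite. The exceptional divisor is the only effective divisor in its class, so it is periodic, contrary to assumption. Hence $t>0$ and $a^2=2(m-1)t^2>0$. As $\theta$ is nef, $a$ lies in the positive cone. By Bogomolov--Mumford, an ample class on $S$ is a sum of rational curves. One of them, $R$, satisfies $a\cdot R>0$.

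Let $s\colon N\to S$ be the family of subschemes supported at a single point. Its fibres $\Phi$ are irreducible of dimension $m-1$. The curvilinear subschemes form a dense open subset of $N$, which is a tower of affine bundles over the projectivised tangent bundle. So $L=s^{-1}(R)$ is a rational $m$-fold.

The class $s_*(\delta^m|_N)\in H^2(S,\BQ)$ remains of type $(1,1)$ on every deformation of $S$, so it is zero. Since $a|_N=m\,s^*a$, we get
\[\theta^m\cdot L=m^2\,t^{m-1}\,(a\cdot R)\,\bigl((-\delta)^{m-1}\cdot\Phi\bigr).\]
This is positive, because $-\delta$ is ample on $\Phi$. So (1) applies.
\end{proof}

\begin{remark}
The arguments of Sections~\ref{sec:gcd} and~\ref{sec:covers} use only the formalism of local heights, and they apply equally over number fields. The obstacle to treating a single orbit over a number field in this way is the derivative used in Section~\ref{sec:tangent}.
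\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} E.~Amerik and F.~Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4 (2008).

\bibitem{Bauer} Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus, Th.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex Geometry, Springer, 2002.

\bibitem{BGT} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{CJS} J.~Cahn, R.~Jones and J.~Spear, \emph{Powers in orbits of rational functions: cases of an arithmetic dynamical Mordell--Lang conjecture}, Canad. J. Math. 71 (2019).

\bibitem{Can} S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, in: Frontiers in Complex Dynamics, Princeton University Press, 2014.

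\bibitem{CDJLZ} P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo and U.~Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

\bibitem{CZ08} P.~Corvaja and U.~Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. 17 (2008).

\bibitem{CZ17} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem{Dem} J.~L.~Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. (2021).

\bibitem{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001).

\bibitem{FMZ} C.~Fuchs, V.~Mantova and U.~Zannier, \emph{On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Gao} G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.

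\bibitem{GM1} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{GM2} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. 232 (1978).

\bibitem{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem{Leh} B.~Lehmann, \emph{Numerical triviality and pseudo-effective divisors}, J. Reine Angew. Math. 693 (2014).

\bibitem{Lev} A.~Levin, \emph{Generalizations of Siegel's and Picard's theorems}, Ann. of Math. 170 (2009).

\bibitem{LB} F.~Lo Bianco, \emph{On the primitivity of birational transformations of irreducible holomorphic symplectic manifolds}, Int. Math. Res. Not. (2019).

\bibitem{Mat1} Y.~Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

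\bibitem{Mat2} Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem{Sil} J.~H.~Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987).

\bibitem{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

\bibitem{Xie} J.~Xie, \emph{Recent progress on the geometric Bombieri--Lang conjecture}, arXiv:2607.02165.

\bibitem{Xu} Z.~Xu, \emph{Potential Hilbert property for generalized Kummer varieties}, arXiv:2612.39125.

\bibitem{Zan} U.~Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010).

\bibitem{Ann} \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\end{thebibliography}

\end{document}
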